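# On Degrees of Freedom of Conic Least Squares Estimators with Data-Driven Tuning Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Lin and Sen computed the divergence of least squares estimators defined by quadratic programs with auxiliary variables, and showed that it is unbiased for the degrees of freedom. Their theorem needs linear constraints and a program fixed before the data are seen. We allow second-order cone and semidefinite constraints, and we let the program depend on $k$ parameters chosen from the data in an arbitrary way. For $n$ observations, a program of size $N$ and risk $O(n\sigma^2)$, the bias of the divergence is at most a constant times
$$\sqrt{kN}\,\log\Big(e+\frac{n^2}{kN}\Big)+\sqrt{kn\log (N\Gamma)},$$
where $\Gamma$ measures the sensitivity of the fit to the parameters. No constraint qualification or nondegeneracy is assumed. For linear constraints the first logarithm moves under the square root, and the bound is then optimal in $n$, $N$, $k$ and $\Gamma$ simultaneously. An oracle inequality for Stein's unbiased risk estimate follows. The main tool is a modulus of continuity for the Jacobian of the fit, uniform in the parameters, which we derive from Bézout's theorem.

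## 1 Introduction

We observe $y_i=f(x_i)+\epsilon_i$ at design points $x_1,\dots,x_n$. With $\theta^*=(f(x_1),\dots,f(x_n))$ the model is
$$y=\theta^*+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n).$$
Three estimators of $\theta^*$ will serve as examples.

**Example 1** (Convex regression). For $x_i\in\mathbb R^q$, minimize $\|\theta-y\|^2$ subject to $\langle \xi_j,x_i-x_j\rangle\le\theta_i-\theta_j$ for all $i,j$. Over-fitting is controlled by a penalty $t\sum_j\|\xi_j\|^2$ or by Lipschitz constraints $\|\xi_j\|\le t$. The second version is not polyhedral.

**Example 2** (Additive total variation regression). Fit $f=f_1+\dots+f_q$ with penalty $\sum_jt_j\mathrm{TV}(f_j)$. There is one tuning parameter for each predictor.

**Example 3** (Low-rank regression). For $r\times r$ matrices $x_i$, fit $\theta_i=\langle x_i,\beta\rangle$ with the nuclear norm penalty $t\|\beta\|_*$. This is a semidefinite program.

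Each of these estimators is the $\theta$-component $\hat\theta_t(y)$ of a solution of
$$\min_{\theta\in\mathbb R^n,\ \xi\in\mathbb R^p}\ \tfrac12\|\theta-y\|^2+d^\top\xi+\tfrac12\xi^\top Q\xi\qquad\text{s.t.}\quad c-A\xi-B\theta\in\mathcal K. \tag{1}$$
Here $\mathcal K$ is the cone of positive semidefinite matrices in an $m$-dimensional space $\mathbb S$, consisting of all symmetric matrices with a given block-diagonal pattern. Blocks of order one give $\mathcal K=\mathbb R^m_+$. Second-order cone constraints can be written with blocks of order two, at a constant-factor cost in size. The data $(A,B,c,d,Q)$ are affine functions of a parameter $t$ in a compact box $T\subset\mathbb R^k$, with $Q\succeq0$ on $T$. We assume that (1) has a solution for all $t$ and $y$.

The degrees of freedom (DF) of an estimator and the divergence of $\hat\theta_t$ are
$$\mathrm{df}(\hat\theta)=\sigma^{-2}\sum_{i=1}^n\mathrm{Cov}(\hat\theta_i,y_i),\qquad D(t,y)=\operatorname{tr}\nabla_y\hat\theta_t(y).$$
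For fixed $t$, the lemma of Stein (1981) gives $\mathrm{df}(\hat\theta_t)=\mathbb E D(t,y)$. In practice one chooses $\hat t=\hat t(y)$ and reports $D(\hat t,y)$. The identity then fails. Continuity of the fit in $t$ does not control the error, because $D(\cdot,y)$ can oscillate exponentially often while the fit barely moves.

Our contributions are as follows.

1. We bound $|\mathrm{df}(\hat\theta_{\hat t})-\mathbb ED(\hat t,y)|$ for programs of the form (1), any number of parameters and any tuning rule (Theorem 3.1).
2. For linear constraints we determine the worst case up to a universal constant (Theorem 3.2). The sensitivity term cannot be dropped, even when only the ridge parameter is tuned.
3. We deduce an oracle inequality for Stein's unbiased risk estimate (SURE), which covers Examples 1–3 with no condition on the design.

For fixed tuning parameters, divergence formulas are given by Meyer and Woodroofe (2000), Kato (2009), Tibshirani and Taylor (2012), Vaiter et al. (2017) and Chen, Lin and Sen (2020). Tibshirani and Rosset (2019) call the quantity we study the *excess degrees of freedom*, and analyze it for SURE-tuned shrinkage, subset regression and soft thresholding. Cauchois, Ali and Duchi (2021) bound it for finite lists of linear smoothers. Bellec and Zhang (2021) treat SURE over a finite list of Lipschitz estimators, with an error that grows with the length of the list. Results over a continuum are known for special families, such as ordered linear smoothers (Kneip, 1994) and soft thresholding (Donoho and Johnstone, 1995). Some of these special results are sharper than ours when the risk is small. None applies to a general program (1).

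Section 2 recalls the theorem that we extend, and Section 3 states the main results. Sections 4 and 5 give applications. The proofs are in the supplement. Throughout, $C$ and $c_0$ denote positive universal constants, and $\lesssim$, $\gtrsim$ and $\asymp$ hide such constants.

## 2 An Existing Result on DF

The map $\hat\theta_t$ is the proximal map of a convex function. It is therefore single-valued and 1-Lipschitz, and for almost every $y$ its Jacobian is symmetric with eigenvalues in $[0,1]$.

**Proposition 2.1** (Chen, Lin and Sen, 2020, Theorem 3.2). *Let $\mathcal K=\mathbb R^m_+$ and $Q=\lambda I$, and fix $t$. Among the constraints active at a solution of (1), let $I$ index a maximal linearly independent set of rows of $[A,B]$. For almost every $y$,*
$$D(t,y)=\begin{cases}n-\operatorname{tr}\big(B_I^\top(B_IB_I^\top+\lambda^{-1}A_IA_I^\top)^{-1}B_I\big),&\lambda>0,\\ n-|I|+\operatorname{rank}A_I,&\lambda=0,\end{cases}$$
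*and $\mathrm{df}(\hat\theta_t)=\mathbb ED(t,y)$.*

This is the case of linear constraints and $k=0$. From now on $k\ge1$ and $m\ge 1$.

## 3 Main Result

We measure the program by its size $N$ and by a quantity $M\le N$, which is smaller when there are many more constraints than variables:
$$N=n+p+m,\qquad M=\min\{N,\ (n+p)\log N\}.$$
The family has *sensitivity* $\Gamma\ge1$ if the following holds.

**(S)** For every $\eta\in(0,1)$, the box $T$ has a partition into at most $(\Gamma/\eta)^{2k}$ sets such that, for $t,t'$ in the same set,
$$\|\hat\theta_t(y)-\hat\theta_{t'}(y)\|\le\eta\,(\sigma+\|y-\theta^*\|)\quad\text{for all }y.$$

Condition (S) concerns the fit only, not its derivatives. Section 4 verifies it for penalty weights and constraint radii.

A *tuning rule* is a measurable map $\hat t:\mathbb R^n\to T$ with countably many values, for instance all rational points of $T$. Countability ensures that $D(\hat t,y)$ is defined almost surely. Our bounds do not depend on the countable set. By dominated convergence they extend to almost sure limits of the pairs $(\hat\theta_{\hat t}(y),D(\hat t,y))$.

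**Theorem 3.1.** *Assume (S). Let $\hat t$ be any tuning rule, and put*
$$R=\sigma^{-2}\,\mathbb E\|\hat\theta_{\hat t}-\theta^*\|^2,\qquad \ell=\log(N\Gamma),\qquad \Lambda=\log\Big(e+\frac{n^2}{kM}\Big).$$

*(i) For every cone $\mathcal K$ as in (1),*
$$\big|\mathrm{df}(\hat\theta_{\hat t})-\mathbb ED(\hat t,y)\big|\le C\Big\{\sqrt{kM}\,\Lambda+\sqrt{k(n+R)\ell}+k\ell\Big\}. \tag{2}$$

*(ii) If $\mathcal K=\mathbb R^m_+$, then (2) holds with $\sqrt\Lambda$ in place of $\Lambda$.*

Let $\mathcal B(n,N,k,\Gamma)$ be the supremum of the left side of (2) over all $\theta^*$, all linearly constrained programs of size at most $N$ with $k$ parameters and sensitivity $\Gamma$, and all rules with $R\le n$.

**Theorem 3.2.** *There is a universal $n_0$ such that for $n\ge n_0$, $N\ge30n$, $k\geq1$ and $\Gamma\ge N^8$,*
$$\mathcal B(n,N,k,\Gamma)\asymp\min\Big\{n,\ \sqrt{kN\log\big(e+\tfrac{n^2}{kN}\big)}+\sqrt{kn\log\Gamma}\Big\}.$$
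*Moreover, there is a program as in Proposition 2.1, of size at most $11n$ and with $\lambda\in[1,2]$ as its only parameter, for which some rule has $R\le n$ and $\mathrm{df}(\hat\theta_{\hat\lambda})-\mathbb ED(\hat\lambda,y)\ge c_0n$.*

**Remark 3.1.** Suppose $R=O(n)$ and $k\ell=o(n)$. Then the bias is $o(n)$ for all conic programs when $kN=o(n^2)$. It can be of order $n$ when $kN\gtrsim n^2$. Thus the threshold is sharp for the whole class (1). For curved cones the *rate* is determined only up to the factor $\sqrt\Lambda$, and we do not know whether that factor is needed.

**Remark 3.2.** For linear constraints and $Q=\lambda I$, $D$ is given by Proposition 2.1. In general, for each $t$, it is a limit in probability of traces of the $\theta$-block of the inverse Hessian of the barrier function (5) below. This is proved at the end of Section B.1.

With curved constraints there is no finite list of affine pieces to work with. The next lemma takes its place. It does not use (S), and its constant does not depend on the numerical data of the program. We write $\|\cdot\|_*$ for the nuclear norm.

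**Lemma 3.3.** *Let $T_0\subset T$ be countable, $0<\eta\le N^{-3}$ and $\|v\|\le\sigma\eta$. Then*
$$\mathbb E\sup_{t\in T_0}\big\|\nabla\hat\theta_t(y+v)-\nabla\hat\theta_t(y)\big\|_*\le C\Big(k+\frac{M}{\log(1/\eta)}\Big).$$

## 4 DF of Penalized and Constrained Regression

**Proposition 4.1.** *Let $P_1,\dots,P_k\ge0$ be convex functions on a fixed convex set of pairs $(\theta,\xi)$, all vanishing at one point $(\theta_0,\xi_0)$ of that set. Let $T=[t_-,t_+]^k$ with $t_->0$. Suppose that $\hat\theta_t$ minimizes over this set either*

*(a) $\frac12\|\theta-y\|^2+\sum_it_iP_i$, or*

*(b) $\frac12\|\theta-y\|^2$ subject to $P_i\le t_i$ for all $i$.*

*Then (S) holds with $\Gamma=2\,(1+\|\theta^*-\theta_0\|/\sigma)\sqrt{1+\log(t_+/t_-)}$.*

The range of the parameters thus enters (2) through an iterated logarithm. In Examples 1–3 we may take $\theta_0=0$. If $q,r\le n$, $R=O(n)$ and $\Gamma$ is polynomial in $n$, then Theorem 3.1 gives the following bounds for every design.

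| Estimator | $k$ | $M$ | Bias of the divergence |
|---|---|---|---|
| Penalized convex regression | $1$ | $O(nq\log n)$ | $O(\sqrt{nq}\,\log n)$ |
| Lipschitz-constrained convex regression | $1$ | $O(nq\log n)$ | $O(\sqrt{nq}\,\log^{3/2}n)$ |
| Additive total variation regression | $q$ | $O(nq)$ | $O(q\sqrt{n\log n})$ |
| Low-rank regression | $1$ | $O(n+r^2)$ | $O(\sqrt{n+r^2}\,\log n)$ |

## 5 Application: SURE and the Choice of Several Tuning Parameters

Define the loss and SURE by
$$\mathrm{Loss}(t)=\|\hat\theta_t-\theta^*\|^2,\qquad U(t)=\|y-\hat\theta_t\|^2+2\sigma^2D(t,y)-n\sigma^2 .$$

**Corollary 5.1.** *Assume (S). Let $T_0\subset T$ be countable, and let the rule $\hat t$ minimize $U$ over $T_0$ to within $\sigma^2$. Put $R_*=\sigma^{-2}\,\mathbb E\inf_{t\in T_0}\mathrm{Loss}(t)$. Then*
$$\sigma^{-2}\,\mathbb E\,\mathrm{Loss}(\hat t)\le R_*+C\Big\{\sqrt{kM}\,\Lambda+\sqrt{k(n+R_*)\ell}+k\ell\Big\}.$$
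*For linear constraints, $\Lambda$ may be replaced by $\sqrt\Lambda$.*

The oracle here knows $\theta^*$ and picks the best parameter for each realization of $y$. In the setting of the table, SURE attains the oracle risk up to a factor $1+o(1)$ whenever $R_*$ is of larger order than the last column.

# Supplement

## A Background on Gaussian Changes of Variables

Translating and rescaling preserves the form of (1). We therefore take $\theta^*=0$ and $\sigma=1$, and write $g_t=\hat\theta_t$ and $S_t=\nabla g_t$. For a map $h:\mathbb R^n\to\mathbb R^n$ put
$$\delta(h)=\langle y,h(y)\rangle-\operatorname{tr}\nabla h(y),\qquad V(h)=\|h(y)\|^2+\|\nabla h(y)\|_F^2 .$$
When $h$ is selected from a list using $y$, these expressions are evaluated with the selection frozen. Thus $\mathrm{df}(\hat\theta_{\hat t})-\mathbb ED(\hat t,y)=\mathbb E\,\delta(g_{\hat t})$.

Let $W\sim N(0,I_n)$ be independent of $y$. For Lipschitz $\phi$ put $\phi^a(x)=\mathbb E\phi(x+\sqrt aW)$. Then
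$$\nabla\phi^a(x)=\mathbb E\nabla\phi(x+\sqrt aW)=a^{-1/2}\,\mathbb E[\phi(x+\sqrt aW)W^\top].$$
Bessel's inequality for the orthonormal system $1,W_1,\dots,W_n$ gives
$$\|\phi^a(x)\|^2+a\|\nabla\phi^a(x)\|_F^2\le\mathbb E\|\phi(x+\sqrt aW)\|^2. \tag{3}$$
We write $S^a_t=\nabla g^a_t$.

Besides Sard's theorem and the area formula, we use two published results.

* **Bézout's theorem.** A square polynomial system has at most as many nonsingular solutions as the product of its degrees.
* **The I-MMSE formula** (Guo, Shamai and Verdú, 2005). If $\mathbb E\|X\|^2<\infty$ and $X_s=\sqrt sX+W$ with $W$ independent of $X$, then the mutual information satisfies $\frac{d}{ds}I(X;X_s)=\frac12\mathbb E\|X-\mathbb E[X\mid X_s]\|^2$.

The first lemma is a consequence of the classical Gaussian change of variables; see Ramer (1974).

**Lemma A.1.** *Let $h$ be selected, using $y$, from a deterministic list of at most $e^{L}$ maps of class $C^1$. Suppose their Jacobians are symmetric with operator norm at most 1. Then*
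$$|\mathbb E\,\delta(h)|\le2\sqrt{L\,\mathbb EV(h)}+2L. \tag{4}$$

*Proof.* Fix a member $h$ of the list and $|s|\le1/2$. The map $x\mapsto x-sh(x)$ is a diffeomorphism of $\mathbb R^n$, so
$$\mathbb E\Big[e^{s\langle y,h\rangle-s^2\|h\|^2/2}\det(I-s\nabla h)\Big]=1 .$$
Since $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, we get $\mathbb Ee^{s\delta(h)-s^2V(h)}\le1$. Summing over the list and applying Jensen's inequality gives $s\,\mathbb E\delta(h)\le s^2\,\mathbb EV(h)+L$ for the selected map. Take $s=\pm\min\{1/2,\sqrt{L/\mathbb EV(h)}\}$. ∎

The second lemma says that a small map of bounded multiplicity has a Jacobian of low approximate rank. Bounding volumes by counting fibers is a standard device of real algebraic geometry (Yomdin and Comte, 2004).

**Lemma A.2.** *Let $O\subset\mathbb R^n$ be a countable disjoint union of measurable sets, on each of which $h:O\to\mathbb R^n$ is the restriction of a $C^1$ map. Suppose $\|h\|\le\eta<1$. Suppose also that, for all $I,I'\subset\{1,\dots,n\}$ with $|I|+|I'|=n$, the map $\Psi_{I,I'}(x)=(x_I,h_{I'}(x))$ takes each value at no more than $\mathcal N$ points where its Jacobian is nonsingular. Let $r(x)$ count the singular values of $\nabla h(x)$ above $\sqrt\eta$, with $r=0$ off $O$. Then*
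$$\mathbb E\,r(y)\le\frac{2\log(1+4^n\mathcal N)}{\log(1/\eta)} .$$

*Proof.* On $O$, the Cauchy–Binet formula gives
$$\eta^{-r/2}\le\det\big(I+\eta^{-2}\nabla h^\top\nabla h\big)^{1/2}\le\sum_{I,I'}\eta^{-|I'|}\,|\det\nabla\Psi_{I,I'}| .$$
The Gaussian density of $y$ is at most $(2\pi)^{-|I'|/2}$ times that of $y_I$, and $h_{I'}$ lies in $[-\eta,\eta]^{|I'|}$. By the area formula, each term has Gaussian integral over $O$ at most $\mathcal N(2/\sqrt{2\pi})^{|I'|}\le\mathcal N$. There are at most $4^n$ terms, so $\mathbb E\eta^{-r/2}\le1+4^n\mathcal N$. Apply Jensen's inequality. ∎

## B Proofs of the Results in Section 3

### B.1 Proof of Lemma 3.3

**Step 1: a smooth approximation.** For $x=(\theta,\xi,\rho)\in\mathbb R^{n+p+1}$ let $X=c-A\xi-B\theta+\rho I\in\mathbb S$. On the nonempty open set $\{X\succ0\}$ define
$$F=\tfrac12\|\theta-y\|^2+d^\top\xi+\tfrac12\xi^\top(Q+\varepsilon_1I)\xi+\frac{\rho^2}{2\varepsilon_2}-\varepsilon_3\log\det X, \tag{5}$$
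where $\varepsilon_1,\varepsilon_2,\varepsilon_3>0$. This function is strongly convex in $x$. Its minimizer $x(t,y)$ is analytic by the implicit function theorem. The $\theta$-component of the minimizer is a proximal map, whose Jacobian is the $\theta$-block of $(\nabla_x^2F)^{-1}$.

Let $\varepsilon_3\to0$, then $\varepsilon_2\to0$, then $\varepsilon_1\to0$.

* The first limit is the usual convergence of the barrier method for a strongly convex, strictly feasible problem.
* In the second, the minimizers stay bounded and $\rho\to0$. They converge to the solution of (1) with $Q+\varepsilon_1I$ in place of $Q$.
* If $(\theta,\xi)$ solves (1), strong convexity in $\theta$ puts this perturbed fit within $\sqrt{\varepsilon_1}\|\xi\|$ of $\theta$.

All the fits are 1-Lipschitz in $y$, so each limit is locally uniform.

By monotone convergence we may assume that $T_0$ is finite. A diagonal sequence of smoothed fits then converges locally uniformly to $g_t$ for every $t\in T_0$. Their Jacobians are bounded, so these Jacobians and their translates by $v$ converge weakly in Gaussian $L^2$. The functional $(\Delta_t)_{t\in T_0}\mapsto\mathbb E\max_t\|\Delta_t\|_*$ is convex and continuous, hence weakly lower semicontinuous. It therefore suffices to prove the lemma for the smoothed fits, with a constant independent of $\varepsilon_1,\varepsilon_2,\varepsilon_3$. In Steps 2–4, $g_t$ and $S_t$ refer to a smoothed fit.

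**Step 2: degrees.** There are two ways to make $\nabla_xF=0$ a polynomial system, with $t$ and $y$ counted as variables.

* Multiply by $\det X$. This gives $n+p+1$ equations of degree at most $2m+2$.
* Introduce $Z\in\mathbb S$ with $ZX+XZ=2I$, and replace $X^{-1}$ by $Z$. This gives $N+1$ equations of degree at most 3.

For fixed $(t,y)$, the minimizer gives a nonsingular solution of either system. Indeed $\nabla^2_xF\succ0$, and $Z\mapsto ZX+XZ$ is invertible for $X\succ0$. We use the system with the smaller product of degrees. That product is at most $e^{CM}$.

Put $\Delta_t(y)=S_t(y+v)-S_t(y)$ and
$$\Phi(t,y)=\operatorname{tr}\big[\Delta_t^2(\Delta_t^2+n^{-2}I)^{-1}\big].$$
The matrix $\Delta_t$ is symmetric with eigenvalues in $[-1,1]$. Let $r_t(y)$ count its singular values above $\sqrt\eta$. Since $n^3\eta\le1$,
$$\|\Delta_t\|_*\le2\Phi+1,\qquad\Phi\le r_t+1. \tag{6}$$

By Cramer's rule, $\Phi$ is a rational function of $t$, $x(t,y)$ and $x(t,y+v)$, of degree at most $N^{C}$. So is each total derivative $\partial\Phi/\partial t_i$, because $\partial x/\partial t_i=-(\nabla_x^2F)^{-1}\partial_{t_i}\nabla_xF$. The denominators are products of determinants of positive definite matrices, so they do not vanish at the minimizers.

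**Step 3: an algebraic choice of the worst parameter.** For $\zeta\in\mathbb R^k$, maximize $\Phi(t,y)-\langle\zeta,t\rangle$ over $T$. A maximizer lies in the relative interior of one of the $3^k$ faces of $T$. It satisfies
$$\partial\Phi/\partial t_i=\zeta_i\quad\text{for each free coordinate }i\text{ of that face}. \tag{7}$$
By the theorems of Sard and Fubini, we can fix $\zeta$ with $\|\zeta\|\operatorname{diam}T\le1$ such that, for almost every $y$, all solutions of (7) on all faces are nonsingular.

By the implicit function theorem, the nonsingular solutions lie on countably many smooth branches $t=\tau_\alpha(y)$. Vertices count as constant branches. Let $\tau(y)$ be the value of the first branch that gives a maximizer at $y$. This is a measurable choice, defined almost everywhere. Set
$$h(y)=g_{\tau(y)}(y+v)-g_{\tau(y)}(y).$$
Then $\|h\|\le\eta$. Here we differentiate $h$ along the chosen branch. By the chain rule, $\nabla h-\Delta_{\tau(y)}$ has rank at most $k$. Hence $r_{\tau(y)}(y)\le r(y)+k$, with $r$ as in Lemma A.2. By (6),
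$$\max_{t\in T}\|\Delta_t(y)\|_*\le2r(y)+2k+5. \tag{8}$$

**Step 4: counting.** Fix a face, sets $I,I'$ and a value $z$. Consider the square polynomial system consisting of:

* the system of Step 2 at $(t,y)$, with fit variable $\theta$;
* a second copy at $(t,y+v)$, with fit variable $\theta'$;
* equations (7) with denominators cleared;
* the $n$ linear equations $(y_I,(\theta'-\theta)_{I'})=z$.

The unknowns are $y$, the free coordinates of $t$, and the variables of the two copies.

Suppose that $\tau(y)$ is on this face, $\Psi_{I,I'}(y)=z$, and $\nabla\Psi_{I,I'}(y)$ is nonsingular. Then $y$ gives a nonsingular solution of the system. To see this, take a vector in the kernel of the linearized system. The first two blocks force it to be tangent to the graphs of $x(t,y)$ and $x(t,y+v)$. The third forces $\dot t=\nabla\tau\,\dot y$. The fourth then gives $\nabla\Psi_{I,I'}\,\dot y=0$, so the vector is zero.

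By Bézout's theorem, Lemma A.2 applies with $\mathcal N\le3^ke^{CM}N^{Ck}$. Since $n\lesssim M$ and $\log(1/\eta)\ge3\log N$, we get $\mathbb Er\lesssim k+M/\log(1/\eta)$. Together with (8), this proves the lemma. ∎

*Proof of Remark 3.2.* Fix $t$ and a sequence of smoothed fits converging locally uniformly to $g_t$. Apply Lemma A.2, on a large ball, to the difference of two members of the sequence. The count in Step 4, without (7), gives $\mathcal N\le e^{CM}$, while $\eta$ can be taken to tend to zero. So the Jacobians are Cauchy in probability. Their limit equals their weak limit $S_t$. ∎

### B.2 Proof of Theorem 3.1

*Proof of part (i).* Let $L_j=12\cdot4^j\ell$, and let $J$ be the least $j\ge0$ with $L_j\ge\sqrt{M/k}$. Then
$$\sum_{j\le J}kL_j\lesssim k\ell+\sqrt{kM}. \tag{9}$$
Take the partition in (S) for $\eta=e^{-2L_j}$, and fix a representative of each part. Let $t_j$ represent the part containing $\hat t$. Fix any deterministic $a_j\in[e^{-2L_j},e^{-L_j}]$ and put $G_j=g_{t_j}^{a_j}$. Each $G_j$ is selected from a list of at most $e^{5kL_j}$ smooth maps, whose Jacobians are symmetric and lie between $0$ and $I$.

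We first record the approximation errors. For $j\le i\le J$, condition (S) and (3) give
$$\mathbb E\|g_{t_i}^{a_j}(y)-g_{\hat t}^{a_j}(y)\|^2+\mathbb E\|S^{a_j}_{t_i}(y)-S^{a_j}_{\hat t}(y)\|_F^2\le 9n\,e^{-4L_i}/a_j\lesssim1/n. \tag{10}$$
Since $\|g_t^a-g_t\|\le\sqrt{an}$, we also have
$$\mathbb E\|G_j(y)-g_{\hat t}(y)\|^2\lesssim1/n. \tag{11}$$

Next apply Lemma 3.3 conditionally on $W$, with $v=\sqrt{a_j}W$ and $\eta=a_j^{1/4}\le N^{-3}$. The event $\|v\|>\eta$ has probability at most $n\sqrt{a_j}$, and on it the nuclear norm is at most $n$. Averaging over $W$ gives
$$\mathbb E\|S_{\hat t}^{a_j}(y)-S_{\hat t}(y)\|_*\lesssim k+M/L_j. \tag{12}$$

Now decompose
$$\delta(g_{\hat t})=\delta(G_0)+\sum_{j<J}\delta(G_{j+1}-G_j)+\delta(g_{\hat t}-G_J).$$
Lemma A.1 gives $|\mathbb E\delta(G_0)|\lesssim\sqrt{k\ell(n+R)}+k\ell$. By (10)–(12), the last term has absolute expectation $\lesssim k+M/L_J\le k+\sqrt{kM}$.

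For the middle terms put $V_j=\mathbb EV(G_{j+1}-G_j)$. Lemma A.1 gives
$$|\mathbb E\delta(G_{j+1}-G_j)|\lesssim\sqrt{kL_jV_j}+kL_j .$$
In view of (9), it remains to bound $\sum_{j<J}\sqrt{kL_jV_j}$.

A matrix of operator norm at most 1 satisfies $\|\cdot\|_F^2\le\|\cdot\|_*$. Hence (10)–(12) imply
$$V_j\lesssim\min\{n,\ k+M/L_j\}.$$
The levels with $L_j\le M/n$ contribute a geometric sum $\lesssim\sum\sqrt{kL_jn}\lesssim\sqrt{kM}$. The other levels form the set
$$\mathcal J=\{j:\ M/n<L_j<\sqrt{M/k}\},\qquad|\mathcal J|\lesssim\Lambda .$$
Each of them contributes $\lesssim\sqrt{kM}+kL_j$. This proves (2). ∎

*Proof of part (ii).* Only the sum over $\mathcal J$ needs improvement, and we choose the $a_j$ for this purpose. We may assume $J\ge1$. Then $k\le M$ and $kL_J\le4\sqrt{kM}\le4M$.

Fix $t$ and a set $I$ of constraints. Let $\Omega_{t,I}$ be the set of $y$ admitting a Karush–Kuhn–Tucker point at which the constraints in $I$ are tight and the multiplier is supported on $I$. The graph of $g_t$ over $\Omega_{t,I}$ is a projection of a polyhedron. So $\Omega_{t,I}$ is a polyhedron and $g_t$ is affine on it. By Carathéodory's theorem, the sets with $|I|\le n+p$ cover $\mathbb R^n$. Their number is at most $\min\{2^m,(m+1)^{n+p}\}\le e^M$.

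Almost surely, $y$ is interior to one of these sets for $t=t_J$. Let $\Omega$ be the first such set, and let $\mathcal G$ be the label $(t_J,I)$. Its entropy satisfies
$$H(\mathcal G)\le5kL_J+M\lesssim M .$$
The label does not depend on the $a_j$.

Put $y_a=y+\sqrt aW$ and
$$\nu(a)=a^{-1}\,\mathbb E\big\|\mathbb E[y\mid y_a,\mathcal G]-\mathbb E[y\mid y_a]\big\|^2 .$$
Apply the I-MMSE formula with and without conditioning on $\mathcal G$, and subtract. For every $a'>0$,
$$\int_{a'}^\infty\nu(a)\,\frac{da}a=2I(\mathcal G;y_{a'})\le2H(\mathcal G)\lesssim M .$$
The intervals $[e^{-2L_j},e^{-L_j}]$ are disjoint and have logarithmic length $L_j$. We can therefore choose $a_j$ in them with $\sum_{j\le J}L_j\nu(a_j)\lesssim M$.

Subtract from $g_{t_J}$ the affine map that agrees with it on $\Omega$. The difference is 1-Lipschitz and vanishes on $\Omega$. Convexity gives $\mathbb E[y\mid y_a,\mathcal G]\in\Omega$, while $\mathbb E[y\mid y_a]=y_a/(1+a)$. So (3) yields
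$$\mathbb E\|S^a_{t_J}(y)-S_{t_J}(y)\|_F^2\le a^{-1}\,\mathbb E\operatorname{dist}(y_a,\Omega)^2\le2\nu(a)+2an .$$
With (10) and (11), this gives $V_j\lesssim1+\nu(a_j)+\nu(a_{j+1})$. Hence $\sum_{j<J}L_jV_j\lesssim M$. By the Cauchy–Schwarz inequality, $\sum_{j\in\mathcal J}\sqrt{kL_jV_j}\lesssim\sqrt{kM\Lambda}$. ∎

### B.3 Proof of Theorem 3.2

For the upper bound, the bias is always at most $\sqrt{nR}+n\le2n$. So we may assume $k\ell\le n$. The bound then follows from Theorem 3.1(ii), because $\ell\le2\log\Gamma$ and $M\log(e+n^2/(kM))$ increases with $M$.

For the lower bound we give two constructions with $k=1$, $n\ge n_0$ and $N\ge15n$, and then take products. Both use the tent map $\mathsf T(u)=|2u-1|$ on $[0,1]$. The use of repeated reflections to obtain small linear programs goes back to Ben-Tal and Nemirovski (2001). The tent-map expansion of $x^2$ is from Yarotsky (2017); see also Beach, Hildebrand and Huchette (2022).

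We need two elementary facts.

**(a)** If $X_i$ are i.i.d. with $\mathbb EX_i^2\gtrsim1$ and $\mathbb EX_i^4\lesssim1$, then $\mathbb E|\sum_{i\le r}X_i|\gtrsim\sqrt r$. Indeed, the sum $\Sigma$ satisfies $\mathbb E\Sigma^2\gtrsim r$ and $\mathbb E\Sigma^4\lesssim(\mathbb E\Sigma^2)^2$, and Hölder's inequality applies.

**(b)** The $2s+1$ linear inequalities
$$u_j\ge|2u_{j-1}-1|\quad(1\le j\le s),\qquad u_s\le1 \tag{13}$$
force $u_0,\dots,u_s\in[0,1]$. Suppose $j$ is the last index with $u_j>\mathsf T(u_{j-1})$. Lower $u_j$ by a small $\varepsilon$ and recompute the later coordinates by $\mathsf T$. Each $u_i$ with $i\geq j$ moves by at most $2^{i-j}\varepsilon$. Therefore $\sum_{i\ge1}4^{s-i}u_i$ falls by at least $2^{s-j}\varepsilon$, while no coordinate moves by more than that amount.

In both constructions $\theta^*=0$, the coordinates that are used have fits in $[-1,1]$, and the others are left unconstrained. So $R\le n$. Unconstrained coordinates contribute nothing to the bias, and we ignore them.

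**Construction 1: the size term.** Take $u_0=(1+x)/2$ and $s=b$ in (13), and minimize $\sum_{j=1}^b4^{1-j}u_j$ for fixed $x\in[-1,1]$. By (b), the minimum is at $u_j=\mathsf T^j(u_0)$. These iterates satisfy
$$x^2=\sum_{j=1}^b4^{1-j}\big(u_j-\tfrac14\big)+4^{-b}u_{b+1}^2 .$$
On the grid $2^{1-b}\mathbb Z$ we have $u_{b+1}=1$, and $u_1,\dots,u_b$ are affine between grid points. So, up to a constant, the minimum is the piecewise linear interpolant $\varphi_b$ of $x^2$ on this grid.

The proximal map of $\varphi_b/2$ has derivative $\mathbf 1\{|z|<2\}\chi_b(z)$, where
$$\chi_b(z)=\mathbf 1\{\operatorname{dist}(z,2^{2-b}\mathbb Z)>2^{-b}\},\qquad \chi_b(z+2^{1-b})=1-\chi_b(z)\ \text{ a.e.}$$

Decreasing $N$ if necessary, assume $N\le n^2$. Put
$$\Lambda_0=\log(e+n^2/N),\qquad b_1=\big\lfloor\tfrac14\sqrt{N/\Lambda_0}\big\rfloor,\qquad b_0=\lceil b_1e^{-\Lambda_0/4}\rceil .$$
Then $b_0\gtrsim n^{1/4}/\sqrt{\log n}$, and $\sum_{b=b_0}^{b_1}1/b=\Lambda_0/4+o(1)$ as $n\to\infty$.

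For each $b\in[b_0,b_1]$, take a group of $n_b=\lfloor(b_1/b)^2\rfloor$ coordinates, each with penalty $\varphi_b(\theta_i)/2-t\theta_i$. Here $t\in T=[0,2^{2-b_0}]$, and the linear term is written with one auxiliary variable equal to $\sum\theta_i$. For large $n$ this fits within the allowed dimensions:
$$\sum_bn_b\le2b_1e^{\Lambda_0/4}\le n,\qquad p+m\le3+4\sum_bbn_b\le N/2 .$$

The fit is $g_t(y)=g_0(y+t\mathbf 1)$. So every rule has DF within $O(n2^{-b_0})=o(1)$ of $\mathrm{df}(g_0)$. Let $b(i)$ be the group of coordinate $i$, and set
$$\tilde D(t)=\sum_i\mathbf 1\{|y_i|<2\}\,\chi_{b(i)}(y_i+t).$$
The difference $|D(t,y)-\tilde D(t)|$ is at most the number of $y_i$ within $2^{2-b_0}$ of $\pm2$. That number has expectation $o(1)$.

Consider parameters $t=\sum_{b=b_0}^{b_1}\omega_b2^{1-b}$ with bits $\omega_b\in\{0,1\}$. The sum
$$\Sigma_b=\sum_{i:\,b(i)=b}\mathbf 1\{|y_i|<2\}\big(\chi_b(y_i+t)-\tfrac12\big)$$
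changes sign when $\omega_b$ is flipped. It does not depend on $\omega_{b'}$ for $b'<b$. Averaging Stein's identity over all deterministic bit strings therefore gives
$$\mathrm{df}(g_0)=\tfrac12\sum_i\mathbb P(|y_i|<2)+o(1).$$

Now choose the bits from the data, in the order $b=b_1,\dots,b_0$, so that each $\Sigma_b\le0$. The bits chosen before $\omega_b$ are independent of group $b$. By (a), $\mathbb E|\Sigma_b|\gtrsim\sqrt{n_b}$. The resulting rule has
$$\mathrm{df}(\hat\theta_{\hat t})-\mathbb ED(\hat t,y)\ge c_0\sum_b\sqrt{n_b}-o(1)\gtrsim b_1\Lambda_0\gtrsim\sqrt{N\Lambda_0}. \tag{14}$$

**Construction 2: the sensitivity term.** Fix an integer $1\le b\le n$ and put $K=64^bn^3$. Form $b$ groups of $\lfloor n/b\rfloor$ coordinates. Impose (13) with $s=2b$, and impose $|\theta_i|\le u_{2j}$ for $i$ in group $j$. Set
$$\xi=(Ku_0,u_1,\dots,u_{2b}),\qquad d^\top\xi=-K^2u_0+K\sum_{j=1}^{2b}4^{2b-j}u_j,\qquad Q=\lambda I,$$
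with $\lambda\in[1,2]$. The size is at most $11n$. Since $\|\xi\|^2\le2K^2$ on the feasible set, adding the strong convexity inequalities at two solutions gives
$$\|g_\lambda-g_{\lambda'}\|^2\le K^2|\lambda-\lambda'|. \tag{15}$$

Given $u$, the best $\theta_i$ is $y_i$ clipped to $[-u_{2j},u_{2j}]$. After this substitution, the terms of the objective without a factor $K$ are $(\|y\|_1+4b)$-Lipschitz in $u$ for the maximum norm. Work on the event $\|y\|_1+4b<K$, which has probability at least $1-n^{-2}$.

By (b), the solution has $u_j=\mathsf T^j(u_0)$. As a function of $u_0$, the objective is then $\frac12\lambda K^2(u_0-1/\lambda)^2$ plus a $(2K16^b)$-Lipschitz function. Hence $|u_0-1/\lambda|\le4\cdot16^b/K$, and
$$|u_{2j}-\mathsf T^{2j}(1/\lambda)|\le4n^{-3}. \tag{16}$$

Almost everywhere, the rows of $S_\lambda$ for unclipped coordinates are the corresponding unit vectors, and the other rows are multiples of $\nabla_yu_0$. Since $0\preceq S_\lambda\preceq I$, its trace is within 1 of the number of unclipped coordinates.

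For $w\in[0,1]$ define
$$Z_j(w)=\sum_{i\text{ in group }j}\Big(|y_i|\min\{|y_i|,w\}-\mathbf 1\{|y_i|<w\}\Big).$$
This has mean zero by Stein's lemma. Put $w_{b+1}=0$ and proceed through $j=b,\dots,1$. The point $w_{j+1}$ has preimages $w^-\in[0,1/4]$ and $w^+\in[3/4,1]$ under $\mathsf T^2$. Let $w_j$ be the one with the larger value of $Z_j$.

Both candidates are independent of group $j$. Each summand of $Z_j(w^+)-Z_j(w^-)$ is at least $1/2$ when $|y_i|>1$. So (a) gives
$$\mathbb EZ_j(w_j)=\tfrac12\,\mathbb E|Z_j(w^+)-Z_j(w^-)|\gtrsim\sqrt{n/b}.$$

Finally choose $\hat\lambda$ with $1/\hat\lambda\in[3/4,1]$ and $\mathsf T^2(1/\hat\lambda)=w_1$. The expected number of $|y_i|$ within $4n^{-3}$ of one of their two candidate widths is $O(n^{-2})$. The excluded event contributes $O(1)$ by the Cauchy–Schwarz inequality. Hence (16) gives, for large $n$,
$$\mathrm{df}(\hat\theta_{\hat\lambda})-\mathbb ED(\hat\lambda,y)\ge\sum_j\mathbb EZ_j(w_j)-C\gtrsim\sqrt{nb}. \tag{17}$$
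Taking $b=n$ proves the last assertion of the theorem.

**Products.** For general $(n,N,k,\Gamma)$ put
$$k'=\min\{k,\lfloor n/n_0\rfloor\},\qquad n'=\lfloor n/k'\rfloor,\qquad N'=\lfloor N/(2k')\rfloor\ge15n'.$$
Use $k'$ copies of one construction on disjoint sets of coordinates. Each copy has $n'$ observations, size at most $N'$ and its own parameter. The total size is at most $N$, and the biases add.

For Construction 1, $\|g_t-g_{t'}\|\le\sqrt n\|t-t'\|_\infty$, so (S) holds. By (14), the bias is
$$\gtrsim\min\Big\{n,\sqrt{k'N\log\big(e+n^2/(k'N)\big)}\Big\}.$$

For Construction 2, take $b=\min\{n',\lfloor(\log\Gamma)/9\rfloor\}$. Since $\Gamma\ge N^8$, we have $\sqrt{2n}\,K\le\Gamma$, and (15) implies (S). By (17), the bias is $\gtrsim\min\{n,\sqrt{k'n\log\Gamma}\}$.

If $k'<k$, then $k'\asymp n$ and both bounds are of order $n$. Taking the better of the two constructions completes the proof. ∎

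## C Proofs of the Results in Sections 4 and 5

*Proof of Proposition 4.1.* Suppose $|t_i-t_i'|\le\varepsilon\min\{t_i,t_i'\}$ for all $i$. Let $x=(\theta,\xi)$ and $x'=(\theta',\xi')$ be solutions at $t$ and $t'$.

In case (a), comparison with $(\theta_0,\xi_0)$ gives $\sum_it_iP_i(x)\le\frac12\|y-\theta_0\|^2$, and likewise at $t'$. Adding the two strong convexity inequalities gives
$$\|\theta-\theta'\|^2\le\sum_i(t_i-t_i')\big(P_i(x')-P_i(x)\big)\le\varepsilon\|y-\theta_0\|^2 .$$

In case (b), $\theta$ and $\theta'$ are projections of $y$ onto convex sets containing $\theta_0$. The point $\theta_0+(\theta'-\theta_0)/(1+\varepsilon)$ is feasible at $t$. Therefore
$$\langle y-\theta,\theta'-\theta\rangle\le\varepsilon\|y-\theta\|\,\|\theta'-\theta_0\|\le\varepsilon\|y-\theta_0\|^2.$$
Adding the symmetric inequality gives $\|\theta-\theta'\|^2\le2\varepsilon\|y-\theta_0\|^2$.

Let $\kappa=1+\|\theta^*-\theta_0\|/\sigma$, so that $\|y-\theta_0\|\le\kappa(\sigma+\|y-\theta^*\|)$. Take $\varepsilon=\eta^2/(2\kappa^2)$. A geometric partition of $[t_-,t_+]$ with ratio $1+\varepsilon$ has at most $(1+2\log(t_+/t_-))/\varepsilon\le(\Gamma/\eta)^2$ intervals. The product partition satisfies (S). ∎

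*Proof of Corollary 5.1.* Take $\sigma=1$. Expanding the square shows that every rule $\tilde t$ satisfies
$$\mathbb E[\mathrm{Loss}(\tilde t)-U(\tilde t)]=2\big\{\mathrm{df}(\hat\theta_{\tilde t})-\mathbb ED(\tilde t,y)\big\}. \tag{18}$$
Let $t^*$ minimize the loss over $T_0$ to within 1. For fixed $\theta^*$ this is a tuning rule, with risk at most $R_*+1$.

From $U(\hat t)\le U(t^*)+1$ and $0\le D\le n$ we get
$$\|y-\hat\theta_{\hat t}\|^2\le\|y-\hat\theta_{t^*}\|^2+2n+1 .$$
So the risk of $\hat t$ is $\lesssim n+R_*$. Moreover,
$$\mathbb E\,\mathrm{Loss}(\hat t)\le R_*+2+\mathbb E[\mathrm{Loss}(\hat t)-U(\hat t)]-\mathbb E[\mathrm{Loss}(t^*)-U(t^*)].$$
Apply (18) and Theorem 3.1 to both rules. ∎
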